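\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof for the full cross-diffusion limit]
{A short proof of the global structure theorem for the full
cross-diffusion limit in the Shigesada-Kawasaki-Teramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When both cross-diffusion coefficients of the stationary
Shigesada-Kawasaki-Teramoto model diverge at the same rate, the product
of the two densities tends to a constant $\tau$, and the model reduces to
a scalar Neumann problem with an integral constraint. Kuto showed that,
on an interval, the bifurcating branches of this problem continue to
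zero diffusion, where $\tau$ vanishes under strong competition and stays
positive under weak competition. We give a short proof that needs
neither a time-map nor the theory of layers and spikes. It rests on the
maximum principle, an algebraic identity for the reaction terms, and
Picone's inequality. Kuto's existence and nonexistence theorems in
arbitrary dimension are obtained on the way, with one hypothesis removed
and an explicit threshold.
\end{abstract}

\subjclass[2020]{35B32, 35B45, 35J25, 92D25}
\keywords{cross-diffusion, competition model, limiting system,
integral constraint, Leray-Schauder degree, global bifurcation}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^N$ be a smooth bounded domain with outer normal
$\nu$. Steady-states of the competition model of Shigesada, Kawasaki and
Teramoto \cite{SKT}, without self-diffusion, solve
\begin{equation}\label{SKT}
\begin{cases}
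\Delta[(d_1+\alpha v)u]+f(u,v)=0&\mbox{in }\Omega,\\
\Delta[(d_2+\beta u)v]+g(u,v)=0&\mbox{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0&\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $u,v$ are population densities, all coefficients are positive, and
\[
f(u,v):=u(a_1-b_1u-c_1v),\qquad g(u,v):=v(a_2-b_2u-c_2v).
\]
Lou and Ni \cite{LN1,LN2} treated \eqref{SKT} by a priori estimates and
degree theory, and found its limits when one of the cross-diffusion
coefficients $\alpha,\beta$ diverges; see also \cite{LNY,Wa}. The
\emph{full} limit $\alpha,\beta\to\infty$, $\alpha/\beta\to\gamma>0$, was
derived formally by Kan-on \cite{Ka} and rigorously by Kuto \cite{Ku1}.
With $d:=d_2$ and $\delta:=d_1/d_2$, the limiting system reads
\begin{equation}\label{LS}
d\Delta w+f(u,v)-\gamma g(u,v)=0\ \mbox{ in }\Omega,\qquad
\partial_\nu w=0\ \mbox{ on }\partial\Omega,\qquad
\int_\Omega f(u,v)=0.
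\end{equation}
Its unknowns are $w\in C^2(\overline\Omega)$ and a number $\tau>0$. They
determine $u,v>0$ by $w=\delta u-\gamma v$ and $\tau=uv$, that is,
\begin{equation}\label{uv}
u=\frac{\sqrt{w^2+4\gamma\delta\tau}+w}{2\delta},\qquad
v=\frac{\sqrt{w^2+4\gamma\delta\tau}-w}{2\gamma}.
\end{equation}

In \cite{Ku2}, Kuto gave conditions for the existence and nonexistence
of nonconstant solutions of \eqref{LS}, and determined the global
behavior of the bifurcating branches when $\Omega=(0,1)$. His proof of
the latter result is the only one we know. It follows the three zeros of
$u\mapsto(f-\gamma g)(u,\tau/u)$ from their asymptotics at $\tau=0$,
analyzes a weighted time-map, and imports descriptions of the singular
limits of bistable equations.

Our purpose is to prove the three main theorems of \cite{Ku2} without
these steps. The strategy is the following. Under weak competition, the
maximum principle alone keeps $\tau$ away from zero, for all $d$ and in
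every dimension. Under strong competition, an algebraic identity shows
that $g<0$ at every stable zero of $f-\gamma g$. If $d\to0$ while
$\tau$ stays away from zero, monotone solutions can only converge to
stable zeros, and this contradicts $\int_\Omega g=0$. Finally, we write
\eqref{LS} as a fixed point problem whose linearization is a multiple of
the Neumann Green operator, so that indices and bifurcation points can
be read off at once.

Like \cite{Ku2}, we use the Leray-Schauder degree and the bifurcation
theorems of \cite{CR,Ra}. Counting zeros along a branch goes back to
\cite{Ra}, and Wang \cite{Wa} combined global bifurcation, monotonicity
and reflection for another limit of \eqref{SKT}. Wang and Xu \cite{WX}
applied Helly's theorem to monotone branches in chemotaxis models. No
result of \cite{Ku1,Ku2} is assumed below.

Section 2 contains the algebra and Section 3 the main results. These are
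proved in Section 4 (a priori estimates), Section 5 (existence) and
Section 6 (the one-dimensional branches).

Throughout, $\R_+:=(0,\infty)$, $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$, and $\av{\cdot}$ is the mean over $\Omega$. The Neumann
eigenvalues of $-\Delta$, repeated by multiplicity, are
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, with eigenfunctions
$\varPhi_j$.

\section{Zeros of the reaction term}
Put $h:=f-\gamma g$. Through \eqref{uv}, we regard $f,g,h$ also as smooth
functions of $(w,\tau)\in\R\times\R_+$. For fixed $\tau$,
\begin{equation}\label{h}
h=u(a_1-b_1u)-\gamma v(a_2-c_2v)+(\gamma b_2-c_1)\tau
\end{equation}
and $(u_w,v_w)=(u,-v)/(\delta u+\gamma v)$. Hence
\begin{equation}\label{hw}
(\delta u+\gamma v)\,h_w=u(a_1-2b_1u)+\gamma v(a_2-2c_2v)
=f+\gamma g+k(u,v),
\end{equation}
where
\[
k(u,v):=(c_1+\gamma b_2)uv-b_1u^2-\gamma c_2v^2 .
\]
The first equality in \eqref{hw} gives
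\begin{equation}\label{M}
h_w<M:=\max\{a_1/\delta,\,a_2\}\quad\mbox{on }\R\times\R_+ .
\end{equation}

As in \cite{Ku2}, let $A:=a_1/a_2$, $B:=b_1/b_2$, $C:=c_1/c_2$ and
\[
D:=\gamma b_2(A-B)(B+C-2A)+c_2(C-A)\{A(B+C)-2BC\}.
\]
The existence results are proved under the hypothesis
\begin{equation}\label{H}
D>0,\quad\mbox{and}\quad C<A<B\ \mbox{(weak case)}\ \mbox{ or }\
B<A<C\ \mbox{(strong case)}.\tag{H}
\end{equation}
The number $\sigma:=b_1c_2-b_2c_1$ is positive in the weak case and
negative in the strong case. In both cases the only common zero of $f$
and $g$ in $\R_+^2$ is
\[
u^*=\frac{a_1c_2-a_2c_1}{\sigma}=\frac{a_2(A-C)}{b_2(B-C)},\qquad
v^*=\frac{a_2b_1-a_1b_2}{\sigma}=\frac{a_2(B-A)}{c_2(B-C)}.
\]
It gives the only constant solution $(w^*,\tau^*)$ of \eqref{LS}.
Substitution yields
\begin{align*}
\frac{b_2c_2(B-C)^2}{a_2^2}\,k(u^*,v^*)
&=(c_2C+\gamma b_2)(A-C)(B-A)\\
&\quad-c_2B(A-C)^2-\gamma b_2(B-A)^2=D .
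\end{align*}
Thus $D>0$ means that $k(u^*,v^*)>0$, or equivalently that
\[
\kappa:=h_w(w^*,\tau^*)=\frac{k(u^*,v^*)}{\delta u^*+\gamma v^*}>0 .
\]

Call $(w,\tau)\in\R\times\R_+$ a \emph{stable zero} if $h=0$ and
$h_w\le0$ there. The next lemma is the key to the strong case.

\begin{lem}\label{signlem}
Assume \eqref{H} with $B<A<C$. Then $g<0$ at every stable zero.
\end{lem}

\begin{proof}
The formulas for $u^*,v^*$ give two identities, valid for either sign of
$\sigma$:
\begin{equation}\label{ids}
a_2vf-a_1ug=\sigma uv\,(u^*v-v^*u),\qquad
k(\gamma a_2,a_1)=-\gamma\sigma\,(a_1u^*+\gamma a_2v^*).
\end{equation}
Set $r:=u/v$, $r^*:=u^*/v^*$ and $r_0:=\gamma a_2/a_1$. At a zero of $h$
we have $f=\gamma g$, and the first identity becomes
\begin{equation}\label{key}
a_1\,g\,(r-r_0)=\sigma\tau v^*(r-r^*).
\end{equation}
Suppose that $g\ge0$ at this zero. Since $\sigma<0$, \eqref{key} makes
$r$ a convex combination of $r_0$ and $r^*$. The concave function
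$k(\cdot,1)$ is positive at $r_0$ by \eqref{ids}, and at $r^*$ by
\eqref{H}. Hence $k(u,v)>0$. As $f=\gamma g\ge0$, \eqref{hw} gives
$h_w>0$, so the zero is not stable.
\end{proof}

\section{Main results}
The following theorems correspond to Theorems 3.1--3.3 of \cite{Ku2}.
The first holds for all positive coefficients.

\begin{thm}\label{nonexthm}
Every solution of \eqref{LS} satisfies
\begin{equation}\label{bounds}
\tau\le\overline\tau:=\min\Bigl\{\frac{a_1^2}{4b_1c_1},
\frac{a_2^2}{4b_2c_2}\Bigr\},\qquad
u\le\frac{a_1}{b_1}+\frac{\gamma b_2}{a_1}\tau,\qquad
v\le\frac{a_2}{c_2}+\frac{c_1}{\gamma a_2}\tau .
\end{equation}
In particular, $\|w\|_\infty\le C^*(a_i,b_i,c_i,\gamma,\delta)$. If
$d>\overline d:=M/\lambda_1$, every solution is constant.
\end{thm}

Under \eqref{H}, define $d^{(j)}:=\kappa/\lambda_j$ for $j\ge1$. These
are the bifurcation values of \cite{Ku2}. They are nonincreasing, tend
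to zero, and satisfy $d^{(1)}<\overline d$ by \eqref{M}.

\begin{thm}\label{exthm}
Assume \eqref{H}. If $j$ is odd and $d^{(j+1)}<d<d^{(j)}$, then
\eqref{LS} has a nonconstant solution.
\end{thm}

For $\Omega=(0,1)$, let
$\mathcal S_j^\pm\subset\R_+\times C^1([0,1])\times\R$ be the set of
solutions $(d,u,\tau)$ of \eqref{LS} such that $\pm(-1)^{i-1}u'>0$ on
$((i-1)/j,\,i/j)$ for $i=1,\dots,j$. The global structure theorem is as
follows.

\begin{thm}\label{1dthm}
Assume \eqref{H} and $\Omega=(0,1)$. For every $j\ge1$ there are
connected sets $\varGamma_j^\pm\subset\mathcal S_j^\pm$ with the
following properties.
\begin{enumerate}[{\rm (i)}]
\item $\varGamma_j^+$ bifurcates from the constant solutions at
$(d^{(j)},u^*,\tau^*)$.
\item The projection of $\varGamma_j^+$ to the $d$-axis contains
$(0,d^{(j)})$, and $\varGamma_j^+$ reaches a singular limit: it contains
a sequence with $(d,\tau)\to(0,\tau_0)$ for some $\tau_0\ge0$. Every
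such limit has $\tau_0>0$ if $C<A<B$, and $\tau_0=0$ if $B<A<C$.
\item $\varGamma_j^-=\{(d,u(\cdot+1/j),\tau):
(d,u,\tau)\in\varGamma_j^+\}$, where $u$ is extended to an even
$2/j$-periodic function.
\end{enumerate}
\end{thm}

In the weak case, too, $\tau_0$ is independent of the sequence and of
$j$. This supplement is Proposition \ref{uniqprop}.

\begin{rem}
Theorem 3.2 of \cite{Ku2} assumes in addition that
$u^*/v^*\ne\gamma/\delta$. It asserts that there is a nonincreasing null
sequence, bounded by $\overline d$, whose odd gaps (weak case) or even
gaps (strong case) carry nonconstant solutions. Theorem \ref{exthm}
implies this: in the strong case take the sequence
$\overline d,d^{(1)},d^{(2)},\dots$. The proof in \cite{Ku2} needs the
same shift, because the index found in its Lemma 5.2 differs from the
total degree exactly for odd $j$, in both cases. For the unshifted gaps
$(d^{(j+1)},d^{(j)})$ with $j$ even, we make no claim when $N\ge2$. When
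$N=1$, Theorem \ref{1dthm} covers every $d<d^{(1)}$.
\end{rem}

\section{A priori estimates}
We use two properties of solutions of \eqref{LS}. First, integration of
the equation gives $\av f=\av g=0$, that is,
\begin{equation}\label{means}
\av{u(a_1-b_1u)}=c_1\tau,\qquad \av{v(a_2-c_2v)}=b_2\tau .
\end{equation}
Second, $h\ge0$ at each maximum point of $w$ in $\overline\Omega$, and
$h\le0$ at each minimum point. At boundary points this follows from
Hopf's lemma; see \cite{LN1}.

\begin{proof}[Proof of Theorem \ref{nonexthm}]
From \eqref{means} we get $\tau\le\overline\tau$, $\min u<a_1/b_1$ and
$\min v<a_2/c_2$. At a maximum point of $w$, the function $u$ is maximal
and $v$ is minimal. At that point, \eqref{h} gives
\[
0\le h\le u(a_1-b_1u)+\gamma b_2\tau\le a_1(a_1/b_1-u)+\gamma b_2\tau .
\]
Likewise, at a minimum point of $w$,
\[
0\le-h\le\gamma v(a_2-c_2v)+c_1\tau\le\gamma a_2(a_2/c_2-v)+c_1\tau .
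\]
This proves \eqref{bounds}. Testing the equation with
$\phi:=w-\av w$ and using \eqref{M}, we obtain
\[
d\lambda_1\|\phi\|_2^2\le d\|\nabla\phi\|_2^2
=\int_\Omega\{h(w,\tau)-h(\av w,\tau)\}\phi\le M\|\phi\|_2^2 .
\]
Hence $\phi=0$ if $d>\overline d$.
\end{proof}

Next we bound $\tau$ from below. Part (ii) condenses arguments of
\cite[Proposition 2.2, Lemma 5.1]{Ku2} and \cite[Lemma 2.4]{LN2}.

\begin{lem}\label{lowlem}
\begin{enumerate}[{\rm (i)}]
\item If $C<A<B$, then $\inf\tau>0$ over all solutions of \eqref{LS}
with $d>0$.
\item If $B<A<C$ and $\varepsilon>0$, then $\inf\tau>0$ over all
solutions with $d\ge\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a sequence of such solutions has $\tau_n\to0$. Let
$\Lambda$ be the union of the two segments joining $O:=(0,0)$ to
$E_1:=(a_1/b_1,0)$ and to $E_2:=(0,a_2/c_2)$. By \eqref{bounds} and
$u_nv_n=\tau_n$, the distance from $(u_n,v_n)(x)$ to $\Lambda$ tends to
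zero uniformly in $x$. Below, $f/u$ and $g/v$ denote the affine factors
of $f$ and $g$.

(i) Since $\av f=0$, the factor $f/u$ vanishes at $(u_n,v_n)(x_n)$ for
some $x_n$. As $C<A$, its only zero on $\Lambda$ is $E_1$, so
$(u_n,v_n)(x_n)\to E_1$. Let $y_n$ be a maximum point of $w_n$. Then
$u_n(y_n)\ge u_n(x_n)$, so $(u_n,v_n)(y_n)\to E_1$ as well. Now
$f=u(a_1-b_1u)-c_1\tau_n$ decreases in $u$ near $a_1/b_1$, and $g/v>0$
at $E_1$ because $A<B$. For large $n$ we therefore have $f\le0<g$ at
$y_n$. This contradicts $h\ge0$ at $y_n$.

(ii) Here $w_n$ and $\Delta w_n$ are uniformly bounded. By elliptic
estimates and \eqref{uv}, a subsequence of $(u_n,v_n)$ converges
uniformly to a continuous map $\overline\Omega\to\Lambda$ with
$\av f=\av g=0$. On $\Lambda$, both $f$ and $g$ are nonnegative, and
their common zeros are $O,E_1,E_2$. So the limit is identically one of
these points. But $f/u\ne0$ at $O$ and $E_2$, and $g/v\ne0$ at $E_1$.
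For large $n$, one of $f(u_n,v_n)$, $g(u_n,v_n)$ thus has a strict sign,
contrary to $\av f=\av g=0$.
\end{proof}

\section{Existence of nonconstant solutions of the limiting system}
From now on we assume \eqref{H}. Let
$Y:=\{\phi\in C(\overline\Omega):\av\phi=0\}\times\R^2$, and represent
the unknowns by $y=(\phi,\xi)\in Y$ through
\[
w=w^*+\xi_1+\phi,\qquad \tau=\tau^*e^{\xi_2}.
\]
For $\psi\in C(\overline\Omega)$, let $G\psi$ be the mean-zero solution
of $-\Delta\phi=\psi-\av\psi$, $\partial_\nu\phi=0$. The operator $G$ is
compact on $C(\overline\Omega)$. Let $J$ be the Jacobian matrix of
$\xi\mapsto(f,g)$ at $y=0$. It is invertible, because for $\phi=0$ the
map $\xi\mapsto(u,v)$ is a diffeomorphism, and
$\det\partial(f,g)/\partial(u,v)=\sigma\tau^*$ at $(u^*,v^*)$. Define a
smooth compact map $T:\R\times Y\to Y$ by
\[
T(\mu,y):=\bigl(\mu\,G\,h(w,\tau),\ \xi-J^{-1}(\av f,\av g)\bigr).
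\]
The equation $y=T(\mu,y)$ says that $\av f=\av g=0$,
$\Delta w+\mu h=0$ and $\partial_\nu w=0$. By elliptic regularity, for
$\mu=1/d$ this is exactly \eqref{LS}. Moreover, $y=0$ is the only fixed
point with $w$ constant. Theorem \ref{nonexthm} and Lemma \ref{lowlem}
show that
\begin{equation}\label{bdd}
\mbox{for each $m>0$, the fixed points with $0<\mu\le m$ are bounded in
$Y$.}
\end{equation}
Since $G$ annihilates constants and $\av\phi=0$, we have
\[
T(\mu,y)=\mu Ky+O(\|y\|^2),\qquad K(\phi,\xi):=(\kappa G\phi,\,0),
\]
locally uniformly in $\mu$. As $G$ is symmetric in $L^2(\Omega)$, the
nonzero eigenvalues of $K$, repeated by algebraic multiplicity, are the
numbers $d^{(j)}$, with eigenvectors $(\varPhi_j,0)$.

\begin{proof}[Proof of Theorem \ref{exthm}]
Recall the Leray-Schauder formula \cite[Theorem 2.8.1]{Ni}: if $1$ is
not an eigenvalue of $\mu K$, then the fixed point $0$ is isolated and
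has index $(-1)^n$, where $n$ counts the eigenvalues of $\mu K$ in
$(1,\infty)$ with algebraic multiplicity.

For $0<\mu<1/\overline d$, the only fixed point is $0$, and its index is
$1$. By \eqref{bdd} and homotopy invariance, $I-T(1/d,\cdot)$ has degree
$1$ on large balls. The index of $0$ at $\mu=1/d$ is $(-1)^j=-1$, so
there is another fixed point.
\end{proof}

\section{One-dimensional analysis of the limiting system}
Let $\Omega=(0,1)$. The following lemma is all that Theorem \ref{1dthm}
requires about the limit $d\to0$.

\begin{lem}\label{limlem}
Let $(d_n,u_n,\tau_n)\in\mathcal S_1^+$ with $d_n\to0$ and
$\tau_n\to\tau_0>0$. Then a subsequence of $w_n$ converges pointwise to
a function $w$ such that $(w(x),\tau_0)$ is a stable zero for almost
every $x$, and the limit satisfies $\av g=0$.
\end{lem}

\begin{proof}
The $w_n$ are increasing and uniformly bounded, so a subsequence
converges pointwise by Helly's theorem. Let $\zeta\in C_c^\infty(0,1)$.
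The equation gives
\[
\int_0^1h(w_n,\tau_n)\zeta=-d_n\int_0^1w_n\zeta'' .
\]
The function $\psi:=w_n'$ is positive in $(0,1)$ and solves
$d_n\psi''+h_w(w_n,\tau_n)\psi=0$. Testing with $\zeta^2/\psi$ yields
Picone's inequality
\[
\int_0^1h_w(w_n,\tau_n)\zeta^2
=d_n\int_0^1\bigl\{(\zeta')^2-(\zeta'-\zeta\psi'/\psi)^2\bigr\}
\le d_n\int_0^1(\zeta')^2 .
\]
By dominated convergence, $\int_0^1h(w,\tau_0)\zeta=0$ and
$\int_0^1h_w(w,\tau_0)\zeta^2\le0$ for every $\zeta$, and $\av g=0$.
Hence $h=0$ and $h_w\le0$ almost everywhere.
\end{proof}

Let $\Sigma$ be the closure in $\R\times Y$ of
$\{(\mu,y):y=T(\mu,y),\ y\ne0\}$. By the implicit function theorem, its
only possible points with $y=0$ are $P_j:=(1/d^{(j)},0)$. Each
$d^{(j)}=\kappa/(j\pi)^2$ is an algebraically simple eigenvalue of $K$.
For a smooth compact map of the form $\mu Ky+O(\|y\|^2)$, the classical
theorems on bifurcation from such an eigenvalue state the following.
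\begin{itemize}
\item (Crandall-Rabinowitz \cite[Theorem 1.7]{CR}.) Near $P_j$, the set
$\Sigma$ is a continuous curve $(\mu(t),y(t))$, $|t|<\varepsilon$, with
$\mu(0)=1/d^{(j)}$ and $y(t)=t(\cos j\pi x,0)+o(t)$.
\item (Rabinowitz \cite[Theorem 1.3]{Ra}.) The component $\mathcal C$ of
$\Sigma$ containing $P_1$ is unbounded or contains some $P_j$ with
$j\ne1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{1dthm}]
\emph{Step 1: the monotone branch.}
On $\Sigma$ we have $w''=-\mu h(w,\tau)$ and $w'(0)=w'(1)=0$, so $w$
varies continuously in $C^2([0,1])$. If $y\ne0$, all zeros of $w'$ in
$[0,1]$ are simple, since otherwise uniqueness for the initial value
problem would make $w$ constant. On the curve through $P_j$,
\[
w''/t=-\mu(t)h/t\to-(j\pi)^2\cos j\pi x\quad\mbox{uniformly as }t\to0 .
\]
Thus $w'/t\to-j\pi\sin j\pi x$ in $C^1([0,1])$. It follows that the
number of zeros of $w'$ in $(0,1)$, defined to be $j-1$ at $P_j$, is
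locally constant on $\Sigma$. It is therefore zero on $\mathcal C$.
Hence $\mathcal C$ contains no $P_j$ with $j\ne1$, and is unbounded.
Also $\mu\ge1/\overline d$ on $\mathcal C$, because $\Sigma$ has no
point with $0<\mu<1/\overline d$.

The set $\mathcal C\setminus\{P_1\}$ splits into two relatively open
parts $\mathcal C^\pm$, on which $\pm w'>0$ in $(0,1)$. The reflection
$x\mapsto1-x$ exchanges them, so $\mathcal C^+$ is unbounded. By
\eqref{bdd}, $\mu$ is unbounded on $\mathcal C^+$. Near $P_1$, the set
$\mathcal C^+$ is the half-curve $t<0$. An open and closed subset of
$\mathcal C^+$ that misses this half-curve is open and closed in
$\mathcal C$, hence empty. So $\mathcal C^+$ is connected. Consequently
\[
\varGamma_1^+:=\{(1/\mu,u,\tau):(\mu,y)\in\mathcal C^+\}
\subset\mathcal S_1^+
\]
is connected, satisfies (i), and contains a solution for every
$d\in(0,d^{(1)})$.

\emph{Step 2: the singular limit.}
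Since $\tau\le\overline\tau$, some sequence in $\varGamma_1^+$ has
$(d,\tau)\to(0,\tau_0)$. Consider any such sequence. In the weak case,
$\tau_0>0$ by Lemma \ref{lowlem}(i). In the strong case, suppose that
$\tau_0>0$. The limit in Lemma \ref{limlem} then has $\av g=0$, while
$g<0$ almost everywhere by Lemma \ref{signlem}. This is impossible, so
$\tau_0=0$.

\emph{Step 3: the other branches.}
For $(d,u,\tau)\in\varGamma_1^+$, extend $u$ to an even $2$-periodic
function. The extension solves the differential equation on $\R$, and
$f$ has integral zero between any two consecutive integers. Hence
\begin{align*}
\varGamma_j^+&:=\{(d/j^2,\,u(j\,\cdot),\,\tau):
(d,u,\tau)\in\varGamma_1^+\},\\
\varGamma_j^-&:=\{(d/j^2,\,u(j\,\cdot+1),\,\tau):
(d,u,\tau)\in\varGamma_1^+\}
\end{align*}
are connected subsets of $\mathcal S_j^+$ and $\mathcal S_j^-$. They
satisfy (iii) by definition. Since $d^{(j)}=d^{(1)}/j^2$, properties (i)
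and (ii) carry over from $j=1$.
\end{proof}

The three theorems are now proved. We close by showing that $\tau$
converges to one and the same number along all branches as $d\to0$. By
Step 3, it suffices to treat $\mathcal S_1^+$.

\begin{prop}\label{uniqprop}
As $d\to0$ in $\mathcal S_1^+$, the component $\tau$ has only one limit
value.
\end{prop}

\begin{proof}
The argument of Step 2 settles the strong case, so let $C<A<B$. Write
$(u,v)=(\rho s,\rho/s)$ with $\rho=\sqrt\tau$ and $s=\sqrt r$. Then
$w=\rho W(s)$ and $h=\rho F_\rho(s)$, where $F_\rho:=L-\rho Q$ and
\[
W:=\delta s-\frac{\gamma}{s},\qquad L:=a_1s-\frac{\gamma a_2}{s},\qquad
Q:=b_1s^2+c_1-\gamma b_2-\frac{\gamma c_2}{s^2}
\]
are increasing. The function $F_\rho$ is positive near $0$ and negative
near $\infty$. It has at most three positive zeros, counted with
multiplicity, because the quartic $s^2F_\rho$ has a negative root. Put
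$s_0:=\sqrt{r_0}$, $s^*:=\sqrt{r^*}$ and $\rho^*:=\sqrt{\tau^*}$. Then
$L(s_0)=0$ and $F_{\rho^*}(s^*)=0<F_{\rho^*}'(s^*)$. By \eqref{ids},
$k(r_0,1)<0<k(r^*,1)$, so $s_0\ne s^*$. We treat $s_0<s^*$. The other
case reduces to this one on replacing $s$ by $1/s$ and $W,L,Q$ by their
negatives.

Let $\rho^2$ be a limit value of $\tau$. It is positive by Lemma
\ref{lowlem}, so we may take $w_n\to w$ as in Lemma \ref{limlem}. The
energy $\frac{d_n}{2}(w_n')^2+\int_0^{w_n}h(z,\tau_n)\,dz$ is independent
of $x$, and $d_n\int_0^1(w_n')^2=\int_0^1h(w_n,\tau_n)w_n\to0$. Hence
$\int_0^{w(x)}h(z,\rho^2)\,dz$ is constant almost everywhere. Since
$\kappa>0$, $g$ does not vanish at a stable zero. As $\av g=0$, it takes
both signs on sets of positive measure. So $F_\rho$ has zeros $s_-<s_+$
at which $g$ has opposite signs, with $\int_{s_-}^{s_+}F_\rho\,dW=0$.
The third zero must lie between them. Therefore $s_-$ and $s_+$ are both
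global maximum points of $s\mapsto\int_1^sF_\rho\,dW$.

By \eqref{key}, $(s-s_0)(s-s^*)$ has opposite signs at $s_-$ and $s_+$.
Thus
\[
s_0<s_-<s^*<s_+\qquad\mbox{or}\qquad s_-<s_0<s_+<s^* .
\]
At each of $s_-,s_+,s^*$, the function $Q$ has the sign of $L$, which is
that of $s-s_0$. In the second ordering,
$0>F_\rho(s^*)=(\rho^*-\rho)Q(s^*)$ gives $\rho>\rho^*$. Then
$F_{\rho^*}(s_\pm)=(\rho-\rho^*)Q(s_\pm)$ is negative at $s_-$ and
positive at $s_+$. So $F_{\rho^*}$ vanishes in $(0,s_-)$, in
$(s_-,s_+)$, at $s^*$ and in $(s^*,\infty)$, which is impossible. Hence
the first ordering holds, and $Q>0$ on $[s_-,\infty)$.

Let $\tilde\rho^2$ be another limit value, with corresponding points
$\tilde s_\pm$. Then $s_-<s^*<\tilde s_+$, and maximality gives
\[
\int_{s_-}^{\tilde s_+}F_\rho\,dW\le0\le
\int_{s_-}^{\tilde s_+}F_{\tilde\rho}\,dW .
\]
Since $F_{\tilde\rho}-F_\rho=(\rho-\tilde\rho)Q$, we get
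$\rho\ge\tilde\rho$. Exchanging the two values gives $\rho=\tilde\rho$.
\end{proof}

\end{document}
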